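\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\DeclareMathOperator{\ord}{ord}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\gen}{\mathfrak{g}}
\newcommand{\col}{\,{:}\,}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{example}[theorem]{Example}

\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\begin{document}
\title{Common composites of polynomials: short proofs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Beals, Wetherell and Zieve classified the pairs of polynomials over a field
which have a common composite of degree prime to the characteristic. Their
proof quotes Ritt's second theorem, in the form due to Zannier. We give a short
direct proof, the same in all characteristics, which reproves the case of
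Ritt's theorem that they use. Its main step is one application of the Hurwitz
formula, in which only places at infinity are counted. We also shorten the
proofs of their criteria for existence and nonexistence of a common composite
of arbitrary degree.
\end{abstract}

\maketitle


\section{Introduction}

Fix a field $K$ of characteristic $p\ge 0$, with algebraic closure $k$. A
\emph{common composite} of nonconstant $f_1,f_2\in K[x]$ is a nonconstant
element of $K[f_1]\cap K[f_2]$. This paper gives simpler proofs of the main
results of Beals, Wetherell and Zieve \cite{BWZ} about such polynomials.

The deepest of these results is the classification announced in their abstract
\cite[Thm.~5.1]{BWZ}. It involves the Dickson polynomials
$D_n(x,\alpha)\in\Z[x,\alpha]$, which are determined by
$D_n(s+t,st)=s^n+t^n$; for $n\ge2$ they begin
$x^n-n\alpha x^{n-2}+\cdots$. When $p=0$, every positive integer counts as
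prime to $p$.

\begin{theorem}
\label{main}
Let $f_1,f_2\in K[x]$ have degrees prime to $p$, with
$\deg(f_1)\ge\deg(f_2)>1$. A common composite of degree prime to $p$ exists
precisely when we can write
\[
f_1=L_1\circ f\circ h\qquad\text{and}\qquad f_2=L_2\circ g\circ h,
\]
where $L_1,L_2\in K[x]$ have degree one, $h\in K[x]$ has degree
$\gcd(\deg(f_1),\deg(f_2))$, and $(f,g)$ is one of the pairs
\begin{enumerate}
\item[\rm 1.] $(x^rP(x^n),\,x^n)$ with $r,n>0$ and $P\in K[x]$;
\item[\rm 2.] $(D_m(x,\alpha),\,D_n(x,\alpha))$ with $m,n>0$ and $\alpha\in K$.
\end{enumerate}
\end{theorem}

In \cite{BWZ} this is reduced, by means of L\"uroth's theorem and inertia
groups, to Ritt's second theorem, which solves $a\circ b=c\circ d$ when
$\deg(a)=\deg(d)$ is coprime to $\deg(b)=\deg(c)$. The difficulty lies in that
quoted theorem. Ritt \cite{Ritt} proved it over $\bC$ by computing the genus of
the curve $a(X)=c(Y)$ and then solving the resulting system of equations for
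the ramification indices over the finite branch points. The streamlined proof
of Zieve and M\"uller \cite[Appendix]{ZM} has the same plan; other treatments
include \cite{Levi}, \cite{DW} and \cite{Tortrat}. In positive characteristic a
finite branch point can be wild even though all degrees are prime to $p$, and
\cite{BWZ} relies on Zannier's extension of Ritt's theorem \cite{Zannier} (see
also \cite[Thm.~8]{Schinzel}).

Our proof never examines a finite branch point. After removing a common right
factor, we have polynomials $f$ and $g$ of coprime degrees $m\ge n$. Consider a
component of degree $d$ of the plane curve $g(x)=g(y)$. On this component the
map $(x,y)\mapsto(f(x),f(y))$ has degree at most $m$, and it has ramification
index $m$ at each of the $d$ points at infinity. So the genus $\gen$ of the
component satisfies
\[
-2m+d(m-1)\le 2\gen-2\le d(d-3),
\]
which forces $d\le2$. A line leads to the first pair in Theorem~\ref{main}, and
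a conic leads to the second. Beyond basic algebra, we use only the Hurwitz
formula and the bound on the genus of a plane curve. Wild ramification can only
strengthen the left inequality, so it needs no separate treatment.

The two theorems stated in the introduction of \cite{BWZ} concern common
composites of any degree, and we prove these as well. Write $\ord_a(u)$ for the
order of vanishing of a polynomial $u$ at $a\in k$, and put
$m_i(a):=\ord_a(f_i-f_i(a))$.

\begin{theorem}[{\cite[Thm.~1.1]{BWZ}}]
\label{crit}
For nonconstant $f_1,f_2\in K[x]$, the existence of a common composite is
equivalent to the existence of a nonempty finite set $A\subset k$ and a map
$\ell:A\to\Z$ such that, for $i=1$ and $i=2$,
\begin{itemize}
\item the values of $\ell/m_i$ on $A$ are positive integers; and
\item $A$ is a union of fibers of $f_i:k\to k$, on each of which $\ell/m_i$ is
constant.
\end{itemize}
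\end{theorem}

\begin{theorem}[{\cite[Thm.~1.2]{BWZ}}]
\label{non}
Let $f_1,f_2\in K[x]$ have nonzero derivatives, and let $\alpha,\beta\in k$ be
such that $f_1(\alpha)=f_1(\beta)$ and $f_2(\alpha)=f_2(\beta)$. Each of the
following conditions rules out a common composite:
\begin{itemize}
\item $m_1(\alpha)m_2(\beta)\ne m_1(\beta)m_2(\alpha)$;
\item $f_1'(\alpha)f_2'(\beta)\ne f_1'(\beta)f_2'(\alpha)$, and some prime
$q>\max(\deg(f_1),\deg(f_2))$ divides $[K(\alpha)\col K]$.
\end{itemize}
\end{theorem}

The original proof of Theorem~\ref{crit} is already short, and here our gain is
modest: we keep its construction, but read off both implications from a single
formula and descend to $K$ in one line. For Theorem~\ref{non}, we remove the
analysis of minimal labelings and minimal-degree composites on which the
original proof depends.

The paper is arranged as follows. Section~\ref{sec inf} sets up expansions at
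infinity and uses them to produce the common right factor $h$.
Section~\ref{sec bound} contains the bound $d\le2$, and
Section~\ref{sec class} completes the proof of Theorem~\ref{main}. The last
section, which is independent of the others, proves Theorems~\ref{crit}
and~\ref{non}.


\section{Expansions at Infinity}
\label{sec inf}

We work in the field $\Omega:=k((1/x))$. The degree of a nonzero element of
$\Omega$ is the largest exponent of $x$ occurring in it, and $O(x^j)$ stands
for an element of degree at most $j$ (possibly zero).

Let $H\in K[x]$ be monic of degree $N>0$ prime to $p$. Solving for one
coefficient at a time, we find a unique $z=x+O(1)$ in $K((1/x))$ with $z^N=H$.
By inversion of series, $\Omega=k((1/z))$. So for each $N$-th root of unity
$\zeta\in k$, the substitution $z\mapsto\zeta z$ defines a degree-preserving
$k$-automorphism $\sigma_\zeta$ of $\Omega$. Put
\[
x_\zeta:=\sigma_\zeta(x)=\zeta x+O(1).
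\]
Since $\sigma_\zeta$ multiplies the leading coefficient of an element of degree
$j$ by $\zeta^j$, every nonzero element fixed by $\sigma_\zeta$ has degree
divisible by the order of~$\zeta$.

\begin{lemma}
\label{series}
Suppose $H\in K[f]$, where $f\in K[x]$ is monic of degree $m$. Then $f$ lies in
$k((z^{-m}))$, and $f=z^m+c+O(x^{-m})$ for some $c\in K$. Moreover,
\[
f(T)-f(x)=\prod_{\zeta^m=1}(T-x_\zeta).
\]
\end{lemma}

\begin{proof}
Write $H=u(f)$ with $u\in K[x]$ monic of degree $N/m$. Taking the $(N/m)$-th
root with leading coefficient $1$ on each side gives
\[
z^m=f+c_0+c_1f^{-1}+c_2f^{-2}+\cdots\qquad(c_j\in K).
\]
This proves the estimate, and inverting the series shows that
$f\in k((z^{-m}))$. Thus, if $\zeta^m=1$, then $\sigma_\zeta$ fixes $f$, so
$f(x_\zeta)=f(x)$. The $m$ elements $x_\zeta$ obtained in this way are
distinct, and the factorization follows.
\end{proof}

\begin{lemma}
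\label{gcd}
Suppose $H$ is a common composite of monic $f_1,f_2\in K[x]$. Then
$f_1,f_2\in K[h]$ for some monic $h\in K[x]$ of degree
$e:=\gcd(\deg(f_1),\deg(f_2))$.
\end{lemma}

\begin{proof}
By Lemma~\ref{series}, the monic greatest common divisor of $f_1(T)-f_1(x)$ and
$f_2(T)-f_2(x)$ is $\prod_{\zeta^e=1}(T-x_\zeta)$. It lies in $K(x)[T]$ by
Euclid's algorithm, and hence in $K[x][T]$ by Gauss's lemma. So, for the right
choice of sign, $h:=\pm\prod_{\zeta^e=1}x_\zeta$ is a monic polynomial in
$K[x]$ of degree $e$.

If $\omega$ is a root of unity of order $e$, then $\sigma_\omega$ fixes $f_1$,
$f_2$ and $h$. Any nonzero polynomial in $K[x]$ fixed by $\sigma_\omega$ has
degree divisible by $e$, so we can cancel its leading term by subtracting some
$ch^j$ with $c\in K$. By induction on the degree, it lies in $K[h]$.
\end{proof}

\begin{remark}
The use of the cyclic symmetry at infinity goes back to Ritt \cite{Ritt}, and
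McConnell \cite{McConnell} expressed it through power series. Lemma~\ref{gcd}
is Engstrom's theorem \cite{Engstrom}; see \cite[Thm.~4.5]{BWZ} and the history
given there.
\end{remark}


\section{A Degree Bound}
\label{sec bound}

We use two textbook facts about function fields of one variable over the
algebraically closed field $k$; see \cite[Ch.~3]{Stichtenoth}. Let $\gen_F$
denote the genus of such a field $F$. If $F$ is the function field of an
irreducible plane curve of degree $d$, then $\gen_F\le(d-1)(d-2)/2$, that is,
\begin{equation}
\label{plane}
2\gen_F-2\le d(d-3).
\end{equation}
If $F/E$ is finite and separable, with ramification index $e_Q$ at the place
$Q$ of $F$, then the Hurwitz formula gives
\begin{equation}
\label{hurwitz}
2\gen_F-2\ge[F\col E](2\gen_E-2)+\sum_Q(e_Q-1).
\end{equation}

\begin{proposition}
\label{bound}
Let $f,g\in K[x]$ be monic of coprime degrees $m\ge n$, and suppose they have a
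common composite of degree prime to $p$. Then each irreducible factor of
$g(T)-g(x)$ in $k[x,T]$ has degree at most $2$.
\end{proposition}

\begin{proof}
Choose a monic common composite $H$ of degree prime to $p$, and use the
notation of Section~\ref{sec inf}. By Lemma~\ref{series}, an irreducible factor
is a constant multiple of
\[
\phi(x,T)=\prod_{\eta\in S}(T-x_\eta)
\]
for some set $S$ of $n$-th roots of unity. Put $d:=\#S$. Each $x_\eta$ has
degree one, so $\phi$ has total degree $d$. Let
\[
F:=k(x,y)\quad\text{with}\quad\phi(x,y)=0,\qquad\text{and}\qquad
E:=k(f(x),f(y)).
\]

We first bound $[F\col E]$. The degree of $k(y)$ over $k(f(y),g(y))$ divides
both $m$ and $n$, so it equals $1$. Since $g(y)=g(x)$, this shows that
$y\in E(x)$, whence $F=E(x)$. Now $x$ is a root of $f(T)-f(x)\in E[T]$, which
has distinct roots by Lemma~\ref{series}. Thus $F/E$ is separable of degree at
most $m$.

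Next, for each $\eta\in S$, embed $F$ in $\Omega$ over $k(x)$ by
$y\mapsto x_\eta$. The valuation $-\deg$ then defines a place $Q_\eta$ of $F$
with value group $\Z$. These $d$ places are distinct, because $y/x$ takes the
value $\eta$ at $Q_\eta$. By Lemma~\ref{series}, both $f(x)$ and
$f(x_\eta)=\sigma_\eta(f(x))$ lie in $k((z^{-m}))$. So the value group of $E$
is $m\Z$, which means that $Q_\eta$ has ramification index $m$ in $F/E$.

Since $\gen_E\ge0$, we conclude from \eqref{plane} and \eqref{hurwitz} that
\[
d(d-3)\ge-2m+d(m-1),\qquad\text{that is,}\qquad(d-2)(d-m)\ge0.
\]
If $d>2$ then $m\le d\le n\le m$, so $m=n>2$, contrary to coprimality.
\end{proof}

\begin{remark}
The closest earlier idea known to us is due to Pakovich \cite{Pakovich}, who
obtains lower bounds for the genus of a fiber product over $\bC$ from the
components of the fiber products of one of the maps with itself. We know of no
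earlier proof of Ritt's theorem based on the inequality above.
\end{remark}

The conclusion of Proposition~\ref{bound} does not by itself determine $g$, so
the next section makes a second use of $f$.

\begin{example}
Let $g=(x^2+1)^3$ over $\bC$. Then $g(T)-g(x)$ is the product of the quadratics
$T^2+1-\omega(x^2+1)$ with $\omega^3=1$. But $g'=6x(x^2+1)^2$ has both simple
and double roots, so $g$ cannot be obtained from $x^6$ or $D_6(x,\alpha)$ by
composing with polynomials of degree one.
\end{example}


\section{Lines and Conics}
\label{sec class}

\begin{proof}[Proof of Theorem~\ref{main}]
If $f_1$ and $f_2$ have the stated form, then one of the identities
\begin{align*}
x^n\circ x^rP(x^n)&=x^rP(x)^n\circ x^n,\\
D_n(x,\alpha^m)\circ D_m(x,\alpha)&=D_m(x,\alpha^n)\circ D_n(x,\alpha)
\end{align*}
yields, after composing with $h$, a common composite of degree $n\deg(f_1)$.
This degree divides $\deg(f_1)\deg(f_2)$, so it is prime to $p$.

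Conversely, suppose there is a common composite of degree prime to $p$. We may
take $f_1$ and $f_2$ to be monic. Lemma~\ref{gcd} gives $f_1=f\circ h$ and
$f_2=g\circ h$, where $f,g\in K[x]$ are monic of coprime degrees $m\ge n$.
Cancelling $h$ on the right, we see that $f$ and $g$ have a monic common
composite $H$ whose degree $N$ is prime to $p$. We apply
Section~\ref{sec inf} to this $H$.

Translate the variable in $f$, $g$ and $H$ by an element of $K$, adjusting $h$
accordingly, so that $H$ has no term of degree $N-1$. Then $z=x+O(x^{-1})$. By
Lemma~\ref{series} we may also subtract an element of $K$ from $f$, absorbing
it in $L_1$, so that $f=z^m+O(x^{-m})$. Applying $\sigma_\zeta$ to these two
estimates, we get
\begin{equation}
\label{approx}
x_\zeta=\zeta x+O(x^{-1})\qquad\text{and}\qquad
f(x_\zeta)=\zeta^mf(x)+O(x^{-m})
\end{equation}
whenever $\zeta^N=1$. From now on let $\zeta$ have order $n$, and put
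$y:=x_\zeta$, so that $g(y)=g(x)$. By Gauss's lemma and
Proposition~\ref{bound}, the minimal polynomial $\phi$ of $y$ over $k(x)$ lies
in $k[x][T]$ and has degree $1$ or $2$.

\smallskip
\emph{Suppose $\phi$ has degree $1$.} Then $y\in k[x]$, so the error terms in
\eqref{approx} are polynomials, and therefore vanish. Thus $y=\zeta x$, and we
have $g(\zeta x)=g(x)$ and $f(\zeta x)=\zeta^mf(x)$. It follows that
$g=x^n+g(0)$ and $f=x^rP(x^n)+f(0)$, where $P\in K[x]$ and $r$ is the least
positive integer congruent to $m$ modulo $n$. This gives the first pair.

\smallskip
\emph{Suppose $\phi$ has degree $2$.} Then $m\ge n\ge2$, and
$\phi=(T-x_\zeta)(T-x_\eta)$ for an $n$-th root of unity $\eta\ne\zeta$. Since
$\gcd(m,n)=1$, we have $\zeta^m\ne\eta^m$. By \eqref{approx}, the polynomial
$x_\zeta+x_\eta$ equals $(\zeta+\eta)x$, and the polynomial $x_\zeta x_\eta$
equals $\zeta\eta x^2+c$ for some $c\in k$. Hence
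\[
\phi=(T-\zeta x)(T-\eta x)+c,
\]
where $c\ne0$ by irreducibility. Define $s,t\in k(x,y)$ by
\[
x=s+t\qquad\text{and}\qquad y=\zeta s+\eta t.
\]
The equation $\phi(x,y)=0$ says that $st$ is the nonzero constant
$\alpha:=c/(\zeta-\eta)^2$.

Substituting $t=\alpha/s$ turns $f(y)-\zeta^mf(x)$ into a Laurent polynomial in
$s$ whose lowest term is $(\eta^m-\zeta^m)(\alpha/s)^m$. The element
$s=(y-\eta x)/(\zeta-\eta)$ of $\Omega$ has degree one, so \eqref{approx} shows
that there are no higher terms. This proves the first of the equations
\[
f(y)-\zeta^mf(x)=(\eta^m-\zeta^m)t^m,\qquad
f(y)-\eta^mf(x)=(\zeta^m-\eta^m)s^m.
\]
The second follows in the same way from the other embedding $y\mapsto x_\eta$
of $k(x,y)$ in $\Omega$, with the roles of $(\zeta,s)$ and $(\eta,t)$
exchanged. Solving these two linear equations gives
\[
f(x)=s^m+t^m=D_m(x,\alpha),\qquad
f(y)=(\zeta s)^m+(\eta t)^m=D_m(y,\zeta\eta\alpha).
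\]
As $x$ and $y$ are each transcendental over $k$, the coefficient of $x^{m-2}$
in $f$ equals both $-m\alpha$ and $-m\zeta\eta\alpha$. Therefore $\alpha\in K$
and $\zeta\eta=1$. It follows that
\[
D_n(y,\alpha)=(\zeta s)^n+(\eta t)^n=s^n+t^n=D_n(x,\alpha).
\]
So $\sigma_\zeta$ fixes the polynomial $g-D_n(x,\alpha)\in K[x]$. This
polynomial has degree less than $n$, the order of $\zeta$, and hence it is
constant. This gives the second pair.
\end{proof}

\begin{remark}
The connection between quadratic factors and Dickson polynomials is classical;
see Turnwald \cite{Turnwald} and Bilu \cite{Bilu}. Here the estimate
\eqref{approx} lets us avoid any general result on quadratic factors.
\end{remark}

\begin{remark}
Ritt's second theorem for degrees prime to $p$ follows at once. Suppose
$a\circ b=c\circ d$, where $\deg(a)=\deg(d)=m$ and $\deg(b)=\deg(c)=n$ are
coprime, $m>n>1$, and $mn$ is prime to $p$. Theorem~\ref{main} describes $d$
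and $b$, and its proof exhibits a common composite $H_0$ of degree $mn$. Every
element of $K[b]\cap K[d]$ of smaller degree is constant, so
$a\circ b=L\circ H_0$ with $L\in K[x]$ of degree one, and this determines $a$
and $c$. Zannier's theorem also treats degrees divisible by $p$, provided
$a'c'\ne0$. That case plays no role in Theorem~\ref{main}, and we do not
reprove it.
\end{remark}


\section{Composites of Arbitrary Degree}
\label{sec arb}

Theorems~\ref{crit} and~\ref{non} both come from the formula
\begin{equation}
\label{ord}
\ord_a(u\circ f_i)=m_i(a)\cdot\ord_{f_i(a)}(u)\qquad(a\in k,\ 0\ne u\in k[x]),
\end{equation}
which is clear on splitting $u$ into linear factors. In both proofs we may take
$f_1$ and $f_2$ to be monic.

\begin{proof}[Proof of Theorem~\ref{crit}]
A nonconstant monic polynomial $H=\prod_{a\in A}(x-a)^{\ell(a)}$ in $k[x]$ is
the same thing as a nonempty finite set $A\subset k$ with positive integer
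labels $\ell(a)$. Extend $\ell$ by zero outside $A$. For each $i$, the two
conditions of the theorem say that $\ell/m_i=e_i\circ f_i$ for some finitely
supported $e_i:k\to\Z_{\ge0}$. By \eqref{ord}, this equation holds exactly when
$H=u_i\circ f_i$, where $u_i:=\prod_{b\in k}(x-b)^{e_i(b)}$. So the pairs
$(A,\ell)$ in the theorem are just the monic common composites over $k$.

It remains to pass from $k$ to $K$. Choose a $K$-linear map $\pi:k\to K$ with
$\pi(1)=1$, and apply it to coefficients. Then $\pi(H)=\pi(u_i)\circ f_i$ for
both $i$, and $\pi(H)$ is monic of the same degree as $H$.
\end{proof}

\begin{remark}
The product $H$ is the one used in \cite[Thm.~7.4]{BWZ}. That a common
composite over $k$ yields one over $K$ is due to McConnell \cite{McConnell} for
infinite $K$, and to Bremner and Morton \cite{BM} for all $K$. Finite unions of
fibers are studied for correspondences of arbitrary curves by Krishnamoorthy
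\cite[\S9]{Krishnamoorthy} and Bella\"iche \cite{Bellaiche}.
\end{remark}

\begin{proof}[Proof of Theorem~\ref{non}]
Suppose $H\in K[x]$ is a common composite. By \eqref{ord}, the positive
integers $\ord_\alpha(H-H(\alpha))$ and $\ord_\beta(H-H(\alpha))$ have ratio
$m_i(\alpha)/m_i(\beta)$ for both $i$. So the first condition fails.

Now let $q$ be a prime as in the second condition, and put
\[
A:=\{a\in k:\ H(a)=H(\alpha)\ \text{ and }\ q\mid[K(a)\col K]\}.
\]
Since $[K(a)\col K(f_i(a))]\le\deg(f_i)<q$, membership of $a$ in $A$ depends
only on $f_i(a)$. Thus $A$ is a finite union of fibers of each $f_i$, and it
contains $\alpha$ and $\beta$. Also $m_i=1$ on $A$, because $f_i'\in K[x]$ is
nonzero of degree less than $q$. Hence
\[
R:=\prod_{a\in A}(x-a)=\prod_{b\in f_i(A)}(f_i-b)
\]
is a polynomial in each $f_i$. Its roots are simple, so the chain rule gives
$R'(\alpha)/R'(\beta)=f_i'(\alpha)/f_i'(\beta)$ for both $i$. So the second
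condition fails as well.
\end{proof}

\begin{remark}
The chain rule computation, and the observation that divisibility by $q$
propagates along fibers, are taken from \cite[\S9]{BWZ}. There they are applied
to a common composite of minimal degree, whose fibers must first be determined
\cite[Lemma~7.6 and Cor.~7.7]{BWZ}. Working with $R$ makes that step
unnecessary. Multiplying the same ratios around a closed chain of points gives
the more general statements \cite[Thms.~8.3 and~9.6]{BWZ}.
\end{remark}


\end{document}
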